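\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\UU{\mathcal{U}}\def\LL{\mathcal{L}}\def\PP{\mathcal{P}}
\def\md{\mathrm{d}}\def\pa{\partial}\def\la{\lambda}\def\vp{\varphi}
\def\ep{\epsilon}\def\ka{\kappa}\def\ga{\gamma}\def\be{\beta}\def\de{\delta}
\def\ol{\overline}\def\wt{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}
\title[Global and uniform quasi-stationarity]{Global and uniform convergence to quasi-stationarity for multi-dimensional diffusion processes}
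\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffusion processes in the positive orthant that are absorbed when a coordinate vanishes. Under local assumptions only, we give a necessary and sufficient condition for a quasi-stationary distribution (QSD) to attract all initial distributions exponentially fast, and we identify the best rate. Under a Lyapunov condition weaker than that of Hening, Qi, Shen and Yi, the convergence is uniform in the initial distribution. In their setting, the worst-case total variation distance is comparable to $t^ke^{-r_*t}$ with $0<r_*<\infty$.

With explosion counted as absorption, the stochastic Lotka--Volterra system has a unique QSD, attracting every initial distribution, for every invertible interaction matrix. This includes the predator-prey model without self-limitation. All subcommunities are non-explosive and converge uniformly if and only if the matrix is strictly semimonotone. Two planar examples show that coming down from infinity neither follows from uniqueness of the QSD nor implies uniform convergence.
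\end{abstract}

\subjclass[2020]{Primary 60J60, 60J70; secondary 92D25, 47D07}
\keywords{quasi-stationary distribution, uniform convergence, spectral gap, coming down from infinity, stochastic Lotka--Volterra system}
\maketitle
\tableofcontents

\section{\bf Introduction}

A community subject to demographic noise typically loses a species after a finite, though possibly very long, time. Quasi-stationary distributions describe what is seen before that time. The basic model is the stochastic Lotka--Volterra system
\begin{equation}\label{LV}
\md Z^i_t=Z^i_t\Big(r_i-\sum_{j=1}^dc_{ij}Z^j_t\Big)\md t+\sqrt{\ga_iZ^i_t}\,\md W^i_t,\quad i\in\{1,\dots,d\},
\end{equation}
where $r_i\in\R$, $\ga_i>0$, the $W^i$ are independent standard Wiener processes, and $A=(c_{ij})$ is a real matrix. More generally, we consider
\begin{equation}\label{sde}
\md Z^i_t=b_i(Z_t)\md t+\sqrt{a_i(Z^i_t)}\,\md W^i_t,\quad i\in\{1,\dots,d\},
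\end{equation}
in $\UU=(0,\infty)^d$, with generator $\LL=\frac12\sum_ia_i\pa_i^2+b\cdot\nabla$. We write $\Gamma=\pa\UU$, $|z|=\sum_i|z_i|$ and $\langle u\rangle=\sum_ia_i|\pa_iu|^2$. The following local assumptions are in force throughout.
\begin{itemize}
\item[\bf(A1)] $a_i\in C^2([0,\infty))$, $a_i(0)=0<a_i'(0)$, and $a_i>0$ on $(0,\infty)$.
\item[\bf(A2)] $b_i\in C^1(\ol\UU)$, and $b_i=0$ on $\{z_i=0\}$.
\end{itemize}
Equation \eqref{sde} has a unique solution up to the time $\zeta$ at which it leaves every compact subset of $\UU$. If $\zeta<\infty$, then either $Z_t$ reaches $\Gamma$, or it is unbounded on $[0,\zeta)$, in which case we say that it \emph{explodes}. We count both events as absorption. Without explosion, $\zeta$ is the first extinction time. For a probability measure $\mu$ on $\UU$, set
$$
P_tf(z)=\E^z[f(Z_t);t<\zeta],\qquad \mu^{(t)}=\P^\mu[Z_t\in\cdot\mid t<\zeta].
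$$

\begin{defn}
We call $\mu$ a \emph{quasi-stationary distribution} (QSD) if $\mu^{(t)}=\mu$ for all $t\ge0$. Then $\mu P_t=e^{-\la t}\mu$ for some $\la$, the \emph{extinction rate} of $\mu$.
\end{defn}

Our starting point is the work of Hening, Qi, Shen and Yi \cite{HQSY}. Their hypothesis {\bf(H2)} is {\bf(A2)}, and their other hypotheses are as follows.
\begin{itemize}
\item[\bf(H1)] {\bf(A1)} holds, $\limsup_{s\to\infty}(|a_i'|^2/a_i+a_i'')<\infty$, and $\int_1^\infty a_i^{-1/2}\md s=\infty$.
\item[\bf(H3)] There is a positive $V\in C^2(\ol\UU)$ such that, with $G_0=-b\cdot\nabla V$ and as $|z|\to\infty$:
\begin{enumerate}
\item $V\to\infty$ and $G_0\to\infty$;
\item $V(z)\ge\sum_i\wt V(z_i)$ on $\ol\UU$ for a continuous $\wt V\ge0$ with $\int_1^\infty e^{-\be\wt V}a_i^{-1}\md s<\infty$ for all $\be>0$ and all $i$;
\item $\sum_i\big(|\pa_ib_i|+|a_i'b_i|/a_i+|a_i'\pa_iV|+|a_i\pa_i^2V|\big)=o(G_0)$;
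\item $\langle V\rangle+\sum_ib_i^2/a_i=O(G_0)$.
\end{enumerate}
\item[\bf(H4)] For some $c,\ga>0$, $\langle V\rangle=o(V^{\ga+2})$, and $\LL V\le-cV^{1+\ga}$ for large $|z|$.
\end{itemize}
Under {\bf(H1)}--{\bf(H3)}, they construct a QSD that attracts compactly supported initial distributions at a rate given by a spectral gap \cite[Theorem A]{HQSY}. With {\bf(H4)} added, this QSD is unique and attracts each initial distribution \cite[Theorem B]{HQSY}. No uniformity in the initial distribution is asserted there.

Our first result replaces these hypotheses by a necessary and sufficient one. A \emph{weight} is a function $\vp\in C^2(\UU)$ that is bounded on bounded sets and satisfies $\vp\ge1$ and $\LL\vp\le C\vp$. The main case is $\vp\equiv1$. Let $B_\vp$ be the space of complex Borel functions with $\|f\|_\vp=\sup|f|/\vp<\infty$, let $C_\vp$ consist of its real continuous elements, and let $\PP_\vp$ be the set of probability measures with $\mu(\vp)<\infty$. For a signed measure $\mu$ we put $\|\mu\|_{TV(\vp)}=|\mu|(\vp)$. Operator norms refer to $B_\vp$. Define
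$$
T_R=\inf\{t\in[0,\zeta):|Z_t|\le R\},\qquad P^R_tf(z)=\E^z[f(Z_t);t<T_R\wedge\zeta],
$$
$$
\la_1=-\lim_{t\to\infty}\frac{\ln\|P_t\|}t,\qquad
\la_\infty=-\lim_{R\to\infty}\lim_{t\to\infty}\frac{\ln\|P^R_t\|}t .
$$
Then $\la_1\le\la_\infty\le\infty$. For $\vp\equiv1$, the equality $\la_\infty=\infty$ is what \cite{HQSY} calls \emph{coming down from infinity}. We call $\la\in\C$ an \emph{eigenvalue} if some nonzero $f\in B_\vp$ satisfies $P_tf=e^{-\la t}f$ for all $t$. We set
$$
\la_2=\min\big\{\la_\infty,\ \inf\{\Re\la:\la\ne\la_1\text{ is an eigenvalue}\}\big\}.
$$

\begin{thmx}\label{A}
Assume {\bf(A1)}--{\bf(A2)} and let $\vp$ be a weight. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\la_1<\la_\infty$.
\item[\rm(b)] There is $\mu_1\in\PP_\vp$ such that, for all $\mu\in\PP_\vp$ and $f\in C_\vp$, one has $\mu^{(t)}(f)-\mu_1(f)=O(e^{-rt})$ for some $r=r(\mu,f)>0$.
\end{itemize}
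In this case $\mu_1$ is the only QSD in $\PP_\vp$, its extinction rate is $\la_1$, and $r_*:=\la_2-\la_1\in(0,\infty]$ is the best rate in the following sense.
\begin{itemize}
\item $\|\mu^{(t)}-\mu_1\|_{TV(\vp)}=O(e^{-rt})$ for all $\mu\in\PP_\vp$ and $r<r_*$.
\item No $r>r_*$ is admissible in {\rm(b)} for all $\mu$ and $f$. If $\la_2<\la_\infty$, there is $f\in C_b(\UU)$ with $\limsup_{t\to\infty}e^{r_*t}|\de_z^{(t)}(f)-\mu_1(f)|>0$ for all $z$ in a nonempty open set.
\end{itemize}
\end{thmx}

Under {\bf(H1)}--{\bf(H3)}, the function $e^{\be V}$ is a weight with $\la_\infty=\infty$ for small $\be>0$ (Remark \ref{rem-H}). With $\vp\equiv1$, Theorem \ref{A} says exactly when a QSD attracts every initial distribution exponentially fast.

For uniform convergence we use one more assumption.
\begin{itemize}
\item[\bf(A3)] There are a non-negative $V\in C^2(\ol\UU)$ tending to $\infty$ at infinity, a number $\de>0$, and a non-decreasing $g:[0,\infty)\to(0,\infty)$ with $\int_0^\infty\md v/g(v)<\infty$, such that $G:=-\LL V$ satisfies, for large $|z|$,
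$$
G\ge g(V),\qquad\langle V\rangle=O(G),\qquad\sum_{i:\,z_i\le\de}\Big(\frac{|b_i|}{z_i}+|\pa_iV|\Big)=o(G).
$$
\end{itemize}
Compared with {\bf(H1)}--{\bf(H4)}, this drops the growth conditions on $a_i$, condition {\bf(H3)}(2), and the bounds on $\pa_ib_i$ and $b_i^2/a_i$. It also replaces the power in {\bf(H4)} by an integral condition.

\begin{thmx}\label{B}
Assume {\bf(A1)}--{\bf(A3)} and take $\vp\equiv1$. Then $Z_t$ does not explode, $\la_\infty=\infty$, and $\mu_1$ is the unique QSD. If $r_*<\infty$, there are an integer $k\ge0$ and $C>0$ such that
\begin{equation}\label{two-sided}
C^{-1}t^ke^{-r_*t}\le\sup_{\mu}\|\mu^{(t)}-\mu_1\|_{TV}\le Ct^ke^{-r_*t},\quad\forall t\ge1,
\end{equation}
where $\mu$ ranges over all probability measures on $\UU$. If $r_*=\infty$, the supremum decays faster than any exponential. Hypotheses {\bf(H1)}--{\bf(H4)} imply both {\bf(A3)} and $r_*<\infty$.
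\end{thmx}

We now return to \eqref{LV}. The matrix $A$ is \emph{strictly semimonotone} if for every $x\in\ol\UU\setminus\{0\}$ there is $i$ with $x_i>0$ and $(Ax)_i>0$. This holds if $x\cdot Ax>0$ on $\ol\UU\setminus\{0\}$, and also if all principal minors of $A$ are positive. A \emph{subcommunity} is the system \eqref{LV} formed by a nonempty subset of the species, possibly all of them.

\begin{thmx}\label{C}
Consider \eqref{LV} with arbitrary $r_i\in\R$ and $\ga_i>0$, and take $\vp\equiv1$.
\begin{enumerate}
\item[\rm(1)] Suppose $Ax\ne0$ for all $x\in\ol\UU\setminus\{0\}$, as is the case when $A$ is invertible. Then $\la_\infty=\infty$. Hence there is a unique QSD $\mu_1$, and $\|\mu^{(t)}-\mu_1\|_{TV}=O(e^{-rt})$ for every initial distribution $\mu$ and every $r<r_*$.
\item[\rm(2)] The following are equivalent:
\begin{itemize}
\item[\rm(i)] $A$ is strictly semimonotone;
\item[\rm(ii)] every subcommunity is non-explosive and has a QSD satisfying \eqref{two-sided} with $0<r_*<\infty$;
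\item[\rm(iii)] every subcommunity is non-explosive and has a QSD that attracts each initial distribution exponentially fast.
\end{itemize}
\end{enumerate}
\end{thmx}

Part (1) requires no sign condition and no dissipativity. It covers the classical predator-prey model $c_{11}=c_{22}=0$, $c_{12}c_{21}<0$, which does not explode and whose deterministic orbits are closed for the usual signs of $r_1,r_2$. The hypothesis of (1) cannot be removed in any dimension (Remark \ref{rem-null}), and its conclusion cannot be made uniform (Example \ref{ex1}). We do not classify the matrices that have a non-negative null vector. We also leave open whether the convergence in (1) is uniform for almost every $A$.

\medskip
\textbf{Comparison to existing literature.} In one dimension, Cattiaux et al.\ \cite{CCLMMS} relate global attraction to coming down from infinity; see \cite{CV18} for uniform convergence. In the plane, Examples \ref{ex1} and \ref{ex2} show that uniqueness of the QSD, exponential attraction of all initial distributions, and uniform convergence are three different properties. Cattiaux and M\'el\'eard \cite{CM} treat reversible two-species systems.

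The closest uniform result is that of Champagnat and Villemonais \cite{CV21}. It concerns \eqref{LV} with $c_{ii}>0$ and $c_{ij}\ge0$, gives an unspecified rate, and comes with the expectation of an extension to cooperative cases. Their paper \cite[Section 4.3]{CV23} allows weak cooperation, without uniformity. The Lotka--Volterra application in \cite{HQSY} assumes $c_{ii}>0$ and $-(d-1)\min_{i\ne j}c_{ij}<\min_ic_{ii}$. The matrices in \cite{CV21} and \cite{HQSY} are strictly semimonotone. Strict semimonotonicity is also the classical condition for the deterministic system to have uniformly bounded solutions for all growth rates \cite[Section 15.2]{HS}.

The implication (a)$\Rightarrow$(b) of Theorem \ref{A} is a quasi-compactness argument in the line of \cite{Wu,GNW,Vil}. Abstract necessary and sufficient conditions for exponential convergence appear in \cite{CV16,BCGM}. What Theorem \ref{A} adds for \eqref{sde} is a criterion in terms of the single number $\la_\infty$, its necessity when the rate may depend on $\mu$ and $f$, and the value of the best rate. Theorems \ref{B} and \ref{C} are the main contributions. Finally, the sharpness argument in \cite{HQSY} takes the existence of a second eigenvalue for granted. For a non-self-adjoint operator this needs proof, and we give one under {\bf(H1)}--{\bf(H4)}. Our references to \cite{HQSY} are to its arXiv version.

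\medskip
\textbf{Overview of proofs.}
\begin{itemize}
\item (Spectral analysis) The essential spectral radius of $P_1$ is at most $e^{-\la_\infty}$. This gives one half of Theorem \ref{A}, and Baire's theorem gives the other.
\item (Uniformity) With $\eta$ the principal eigenfunction, the key estimate is $P_t1\le C(t)\eta$. It follows from three explicit barriers. Comparing a Lyapunov function with a lower bound for $\eta$ is an idea from the theory of intrinsic ultracontractivity \cite{DS}; a related pair of functions is used in \cite{CV21}.
\item (Arbitrary matrices) For a suitable $w\in\R^d$, the Volterra function $\sum_iw_i\ln z_i$ decreases at speed $|z|$ along the deterministic flow. The $w_i$ may have either sign, so this is of no use near $\Gamma$. We regularize the logarithms at the scale $z_i\sim1/|z|$, and show that absorption compensates for the resulting error.
\end{itemize}

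Section \ref{s2} contains preliminaries and Section \ref{s3} the spectral theory. Theorems \ref{A} and \ref{B} are proved in Section \ref{s4}. Section \ref{s5} contains the proof of Theorem \ref{C} and the examples. The finiteness of $r_*$ is proved in Appendix \ref{app}. The letters $c,C$ denote positive constants that may change from line to line.

\section{\bf Preliminaries}\label{s2}

We collect standard facts in Subsection \ref{s21}, give two tests for $\la_\infty=\infty$ in Subsection \ref{s22}, and estimate $P_t$ near $\Gamma$ in Subsection \ref{s23}. Let $\vp$ be a weight.

\subsection{The killed semigroup}\label{s21}
It\^o's formula is always applied up to the exit times from an increasing sequence of compact sets exhausting $\UU$, followed by a passage to the limit. In particular, it gives the following comparison principle.
\begin{itemize}
\item[\bf(P1)] If $u\ge0$ is continuous on $[0,t]\times\UU$, is $C^{1,2}$ for positive times, and satisfies $\pa_tu\ge\LL u$, then $P_tu(0,\cdot)\le u(t,\cdot)$.
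\end{itemize}
Thus $\|P_t\|\le e^{Ct}$. If $\vp\to\infty$ at infinity, the supermartingale $e^{-Ct}\vp(Z_t)\mathbf 1_{\{t<\zeta\}}$ shows that there is no explosion. Since $\LL$ is locally uniformly elliptic in $\UU$ with $C^1$ coefficients, interior parabolic theory \cite{Ar,Fr} gives the following.
\begin{itemize}
\item[\bf(P2)] $P_t$ has a positive, jointly continuous density $p_t(z,y)$ satisfying the Chapman--Kolmogorov equation. On each closed ball in $\UU$, $p_t(z,z)\ge ct^{-d/2}$ for $t\le1$.
\item[\bf(P3)] For $f\in B_\vp$, the function $P_tf(z)$ is a classical solution of $\pa_tu=\LL u$ in $(0,\infty)\times\UU$. The solutions with $\|f\|_\vp\le1$ are equicontinuous on compact subsets.
\end{itemize}
By {\bf(P2)}, $P_1\mathbf 1_K\ge c\mathbf 1_K$ for a closed ball $K\subset\UU$, so $\la_1$ is finite. By submultiplicativity,
\begin{equation}\label{submult}
\la_\infty\ge-t^{-1}\ln\|P^R_t\|,\quad\forall t,R>0.
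\end{equation}

\subsection{Escape from infinity}\label{s22}

\begin{lem}\label{tests}
\begin{enumerate}
\item[\rm(1)] If $\LL\vp/\vp\to-\infty$ as $|z|\to\infty$, then $\la_\infty=\infty$.
\item[\rm(2)] Let $W\in C^2(\UU)$ be bounded, let $\omega_R$ be its oscillation on $\{|z|\ge R\}$, and let $\ka_R=\inf_{|z|\ge R}(-\LL W)$. If $\ka_R>0$ for large $R$ and $\omega_R/\ka_R\to0$, then $\la_\infty=\infty$ for the weight $1$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\LL\vp\le-\ka\vp$ on $\{|z|\ge R\}$, then $P^R_t\vp\le e^{-\ka t}\vp$. This proves (1). In (2), It\^o's formula gives $\E^z[T_R\wedge\zeta]\le\omega_R/\ka_R$. Hence $\|P_1^R\|\le\omega_R/\ka_R$, and \eqref{submult} applies.
\end{proof}

\begin{rem}\label{rem-H}
Under {\bf(H3)} we have $G:=-\LL V=(1+o(1))G_0$ and $\langle V\rangle=O(G)$. For small $\be>0$ and large $|z|$ it follows that
\begin{equation}\label{expV}
e^{-\be V}\LL e^{\be V}=-\be G+\tfrac12\be^2\langle V\rangle\le-\tfrac12\be G.
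\end{equation}
So $e^{\be V}$ is a weight with $\la_\infty=\infty$.

If {\bf(H4)} holds too, then so does {\bf(A3)}, with $g(v)=c(1+v)^{1+\ga}$. Indeed, choose $\de$ with $a_i'\ge a_i'(0)/2$ on $[0,\de]$. For $z_i\le\de$ we then have $|b_i|/z_i+|\pa_iV|\le C(|a_i'b_i|/a_i+|a_i'\pa_iV|)$, which is $o(G)$ by {\bf(H3)}(3).
\end{rem}

\subsection{Absorption near the boundary}\label{s23}

\begin{lem}\label{bdry}
For $R>0$ and $t\ge1$ there is $C$ such that $P_s\vp(z)\le C\min_i\sqrt{z_i}$ whenever $s\in[1,t]$ and $|z|\le R$.
\end{lem}
\begin{proof}
Fix $i$. By {\bf(A1)}--{\bf(A2)} there is $\ep>0$ such that
$$
\LL\sqrt{y_i}=-\tfrac18a_i(y_i)y_i^{-3/2}+\tfrac12b_i(y)y_i^{-1/2}\le-1\quad\text{on }D=\{y\in\UU:|y|<R+1,\ y_i<\ep\}.
$$
We may assume $z_i<\ep$. Let $\tau\le\zeta$ be the exit time from $D$. Then $\E^z\tau\le\sqrt{z_i}$ and $\P^z[\tau<\zeta,\,Z^i_\tau=\ep]\le\sqrt{z_i/\ep}$. Applying It\^o's formula to $y\mapsto(|y|-|z|)^2$ gives $\P^z[\tau<\zeta,\,|Z_\tau|=R+1]\le C\E^z\tau$. Altogether, $\P^z[\tau\wedge1<\zeta]\le C\sqrt{z_i}$. The strong Markov property at $\tau\wedge1$ finishes the proof, because $\vp$ is bounded on $\ol D\cap\UU$.
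\end{proof}

\section{\bf Spectral theory and semigroup}\label{s3}

Subsection \ref{s31} relates $\la_\infty$ to the essential spectrum. Subsection \ref{s32} describes the principal eigenvalue and the rest of the semigroup.

\subsection{The essential spectral radius}\label{s31}
Let $r_{\rm ess}=\lim_n\inf_K\|P_n-K\|^{1/n}$, with $K$ ranging over the compact operators. The spectrum of $P_1$ in $\{|s|>r_{\rm ess}\}$ consists of isolated eigenvalues of finite algebraic multiplicity \cite{Nu}.

\begin{prop}\label{ess}
We have $r_{\rm ess}\le e^{-\la_\infty}$.
\end{prop}
\begin{proof}
For $n\ge2$, the strong Markov property gives $P_n=P^R_{n-1}P_1+K$, where
$$
Kf(z)=\E^z\big[(P_{n-T_R}f)(Z_{T_R});\,T_R\le n-1\big].
$$
Consider the functions $(s,y)\mapsto P_sf(y)$ on $[1,n]\times\{y\in\UU:|y|\le R\}$, for $\|f\|_\vp\le1$. They are uniformly bounded, equicontinuous away from $\Gamma$ by {\bf(P3)}, and uniformly small near $\Gamma$ by Lemma \ref{bdry}. So they form a totally bounded set in the supremum norm, and $K$ is compact. Hence $r_{\rm ess}\le\lim_n\|P^R_{n-1}\|^{1/n}$. Now let $R\to\infty$.
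\end{proof}

\begin{lem}\label{lower}
Let $t,\ep>0$ and $\nu\in\PP_\vp$. If $\|P_tf\|_\vp\le C\nu(f)+\ep$ for all continuous $f$ with $0\le f\le\vp$, then $\la_\infty\ge-t^{-1}\ln\ep$.
\end{lem}
\begin{proof}
The function $f_R=\vp\min\{1,|z|/R\}$ satisfies $P^R_t\vp\le P_tf_R$, and $\nu(f_R)\to0$ as $R\to\infty$. Apply \eqref{submult}.
\end{proof}

\subsection{Spectral decomposition}\label{s32}
Call a bounded operator $K$ on $B_\vp$ a \emph{kernel} if, for each $z$, the functional $f\mapsto Kf(z)$ is given by a complex measure. Kernels form a closed subspace containing all powers of $P_1$. So $(s-P_1)^{-1}$ is a kernel for large $|s|$, and by analytic continuation for all $s$ in the resolvent set with $|s|>r_{\rm ess}$. Its Laurent coefficients at poles in this region are therefore kernels too.

\begin{prop}\label{principal}
Assume $\la_1<\la_\infty$. There are a QSD $\mu_1\in\PP_\vp$ with extinction rate $\la_1$ and a positive $\eta\in C_\vp\cap C^2(\UU)$ such that $\mu_1(\eta)=1$, $P_t\eta=e^{-\la_1t}\eta$ and $\LL\eta=-\la_1\eta$. Put $\Pi f=\mu_1(f)\eta$ and $\wt P_t=P_t(I-\Pi)$. Then
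\begin{equation}\label{gap}
-\lim_{t\to\infty}t^{-1}\ln\|\wt P_t\|=\la_2>\la_1 .
\end{equation}
If $\la_2<\la_\infty$, the following also hold.
\begin{enumerate}
\item[\rm(1)] For some integer $k\ge0$, $ct^ke^{-\la_2t}\le\|\wt P_t\|\le Ct^ke^{-\la_2t}$ for all $t\ge1$.
\item[\rm(2)] There is $f\in C_b(\UU)$ with $\mu_1(f)=0$ and $\limsup_{t\to\infty}e^{\la_2t}|P_tf(z)|>0$ on a nonempty open set.
\end{enumerate}
\end{prop}
\begin{proof}
\step1 The spectral radius $\rho=e^{-\la_1}$ of the positive operator $P_1$ belongs to its spectrum \cite[Proposition V.4.1]{Sc}. By Proposition \ref{ess} it is a pole of the resolvent, of order $j$ say. Then
$$
J=\lim_{s\downarrow\rho}(s-\rho)^j(s-P_1)^{-1}
$$
is a nonzero positive kernel with $P_1J=JP_1=\rho J$. By {\bf(P2)}--{\bf(P3)}, the eigenfunction $J\vp$ is continuous and positive. Fix $z_0\in\UU$ and set $\nu(f)=Jf(z_0)$. This is a nonzero measure with $\nu(\vp)<\infty$ and $\nu P_1=\rho\nu$, so it has a positive density. Since $J^2\vp(z_0)=\nu(J\vp)>0$, we have $J^2\ne0$, which forces $j=1$.

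Suppose $P_1f=sf$ with $|s|=\rho$ and $f\ne0$. Then $f$ is continuous and $P_1|f|\ge\rho|f|$. Integrating against $\nu$ shows that equality holds everywhere. Since $p_1>0$, it follows that $f$ is a constant multiple of $|f|$ and has no zeros. Thus $s=\rho$, and the eigenspace is one-dimensional.

Normalize $\nu$ and $J\vp$ to obtain $\mu_1$ and $\eta$. Then $\Pi$ is the spectral projection for $\rho$, and $\wt P_1$ has spectral radius less than $\rho$. As $P_t$ commutes with $\Pi$, we have $P_t\eta=c(t)\eta$ and $\mu_1P_t=c(t)\mu_1$. The function $c(t)$ is multiplicative and continuous for $t>0$, so $c(t)=e^{-\la_1t}$. By {\bf(P3)}, $\LL\eta=-\la_1\eta$.

\step2 Denote the left side of \eqref{gap} by $\la'$. Step 1 gives $\la'>\la_1$. Lemma \ref{lower}, applied to $P_t=e^{-\la_1t}\Pi+\wt P_t$, gives $\la'\le\la_\infty$. An eigenfunction for an eigenvalue $\la\ne\la_1$ is annihilated by $\Pi$, so $\Re\la\ge\la'$. Hence $\la'\le\la_2$, with equality if $\la'=\la_\infty$.

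Suppose $\la'<\la_\infty$. The spectrum of $P_1$ on the circle $|s|=e^{-\la'}$ is then nonempty and finite, and its spectral projection $\Pi'$ has a finite-dimensional range $E$. The space $E=P_1E$ is invariant under each $P_t$. By {\bf(P3)}, the restrictions form a continuous matrix semigroup $e^{t\Lambda}$. All eigenvalues of $\Lambda$ have real part $-\la'$, so $\la'=\la_2$. Moreover,
$$
\wt P_t=e^{t\Lambda}\Pi'+o(e^{-\la_2t})
$$
in operator norm. This gives (1), with $k+1$ the size of the largest Jordan block of $\Lambda$.

\step3 Suppose $\Pi'$ vanished on all $f\in C_b(\UU)$ with $\mu_1(f)=0$. Then each measure $f\mapsto\Pi'f(z)$ would be a multiple of $\mu_1$, and $\Pi'$ would vanish on $E$, which is absurd. So we can choose such an $f$ with $\Pi'f\ne0$. The span of $\{e^{t\Lambda}\Pi'f:t\ge0\}$ contains a continuous eigenfunction $f_0$. Wherever $f_0(z)\ne0$, the function $t\mapsto e^{\la_2t}(e^{t\Lambda}\Pi'f)(z)$ is a nonzero finite combination of terms $t^le^{\sqrt{-1}\,\omega t}$ with $\omega$ real. It does not tend to $0$, which proves (2).
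\end{proof}

\section{\bf QSD: existence, uniqueness and convergence}\label{s4}

We prove Theorem \ref{A} in Subsection \ref{s41}. The estimate behind uniform convergence is established in Subsection \ref{s42}, and Theorem \ref{B} is deduced in Subsection \ref{s43}.

\subsection{Sharp exponential convergence}\label{s41}

\begin{proof}[Proof of Theorem \ref{A}]
\step1 Assume (a). For $\mu\in\PP_\vp$ and $f\in B_\vp$,
\begin{equation}\label{ratio}
\mu^{(t)}(f)-\mu_1(f)=\frac{\mu\wt P_t(f-\mu_1(f))}{\mu P_t1},\qquad e^{\la_1t}\mu P_t1\to\mu(\eta)>0.
\end{equation}
With Proposition \ref{principal}, this gives (b), the convergence at every rate $r<r_*$, and the assertion about Dirac masses. Any QSD in $\PP_\vp$ is attracted to $\mu_1$, so it equals $\mu_1$.

\step2 Assume (b). For $f\in C_b(\UU)$, letting $t\to\infty$ in $\mu^{(t+s)}(f)=\mu^{(t)}(P_sf)/\mu^{(t)}(P_s1)$ shows that $\mu_1$ is a QSD. Let $\la$ be its extinction rate. For $\mu\in\PP_\vp$,
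$$
\frac{\mu P_{n+1}1}{\mu P_n1}=\mu^{(n)}(P_11)=e^{-\la}+O(e^{-rn}).
$$
Multiplying these ratios, we see that $e^{\la t}\mu P_t1$ is bounded in $t$. Let $M_\vp$ be the Banach space of signed measures with norm $\|\cdot\|_{TV(\vp)}$; it is spanned by $\PP_\vp$. The uniform boundedness principle on $M_\vp$ yields
\begin{equation}\label{mass}
\|P_t1\|_\vp\le Ce^{-\la t}.
\end{equation}

Consider the bounded bilinear forms $B_t(\mu,f)=\mu P_t(f-\mu_1(f))$ on $M_\vp\times C_\vp$. By (b) and \eqref{mass}, the closed sets
$$
\{(\mu,f):|B_t(\mu,f)|\le ne^{-(\la+1/n)t}\text{ for all }t\ge0\},\quad n\ge1,
$$
cover $M_\vp\times C_\vp$. By Baire's theorem, one of them contains a product of two balls. Bilinearity then gives $r>0$ and $C$ such that
\begin{equation}\label{baire}
\|P_t(f-\mu_1(f))\|_\vp\le Ce^{-(\la+r)t}\|f\|_\vp,\quad\forall f\in C_\vp,\ t\ge0.
\end{equation}
From \eqref{mass} and \eqref{baire}, $\|P_t\|=\|P_t\vp\|_\vp\le Ce^{-\la t}$. Also $\|P_t\|\ge e^{-\la t}$, because $\mu_1P_t=e^{-\la t}\mu_1$. Hence $\la=\la_1$. Lemma \ref{lower} now gives $\la_\infty\ge\la_1+r-t^{-1}\ln C$ for every $t>0$, which proves (a).

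\step3 If a single $r$ is admissible in (b) for all $\mu$ and $f$, the same argument gives \eqref{baire} with that $r$. For $f\in B_\vp$, the function $\wt P_1f$ is continuous and $\mu_1(\wt P_1f)=0$. Hence $\|\wt P_{t+1}\|\le Ce^{-(\la_1+r)t}$, and $r\le r_*$ by \eqref{gap}.
\end{proof}

\subsection{Domination by the principal eigenfunction}\label{s42}
Assume {\bf(A3)}. Replacing $g(v)$ by $\int_0^1\int_0^1g((v-s-s')^+)\md s\,\md s'$, we may suppose $g\in C^1$. The bounded function $W=\int_0^V\md v/g(v)$ satisfies $\LL W\le-G/g(V)\le-1$ for large $|z|$, and its oscillation on $\{|z|\ge R\}$ tends to $0$. By Lemma \ref{tests}, $\la_\infty=\infty$ for the weight $1$. Let $\mu_1$ and $\eta$ be given by Proposition \ref{principal} for this weight. In particular, $\eta$ is bounded.

Fix $\be\in(0,\frac12]$ for which \eqref{expV} holds for large $|z|$. Then $e^{\be V}$ is a weight tending to infinity, so there is no explosion.

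\begin{thm}\label{dom}
Assume {\bf(A1)}--{\bf(A3)}. For every $t>0$ there is $C(t)$ such that $P_te^{\be V}\le C(t)\eta$ in $\UU$.
\end{thm}

We prove three lemmas, all based on one computation. Let $k\in C^2((0,\infty))$ be positive and equal to $1$ on $[\de,\infty)$, with $s|k'(s)|\le C_0k(s)$. Put $\mathbf k(z)=\prod_ik(z_i)$. For $\theta=\pm\be$,
$$
\frac{\LL(\mathbf ke^{\theta V})}{\mathbf ke^{\theta V}}=\sum_i\frac{a_ik''}{2k}(z_i)+\sum_i(b_i+\theta a_i\pa_iV)\frac{k'}k(z_i)-\theta G+\frac{\theta^2}2\langle V\rangle .
$$
The absolute value of the second sum is at most $C\sum_{i:z_i\le\de}(|b_i|/z_i+|\pa_iV|)$. This quantity is bounded on bounded sets and is $o(G)$ at infinity. Therefore
\begin{align}
\frac{\LL(\mathbf ke^{\be V})}{\mathbf ke^{\be V}}&\le\sum_i\frac{a_ik''}{2k}(z_i)-\frac\be4g(V)+C,\label{up}\\
\frac{\LL(\mathbf ke^{-\be V})}{\mathbf ke^{-\be V}}&\ge\sum_i\frac{a_ik''}{2k}(z_i)+\frac\be4g(V)-C,\label{down}
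\end{align}
where $C$ depends on $k$ only through $C_0$. Fix a function $h$ of this type with $h(s)=s$ near $0$, and set $\Phi=\mathbf he^{\be V}$.

\begin{lem}\label{l1}
For $t\in(0,1]$, $P_te^{\be V}\le C(t)\Phi$.
\end{lem}
\begin{proof}
Choose $\ka>0$ with $a_i(s)\ge2\ka s$ on $[0,\de]$ for all $i$. Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\de/2]$ and to $0$ on $[\de,\infty)$. Set $k_t(s)=1-\chi(s)e^{-s/(\ka t)}$. On $(0,\de/2]$ we have $sk_t'\le k_t$ and
$$
\tfrac12a_ik_t''-\pa_tk_t=\frac{2\ka s-a_i(s)}{2\ka^2t^2}\,e^{-s/(\ka t)}\le0 .
$$
On $[\de/2,\de]$, the functions $1/k_t$, $k_t'$, $k_t''$ and $\pa_tk_t$ are bounded uniformly in $t\in(0,1]$. By \eqref{up}, $u=e^{Ct}\mathbf k_te^{\be V}$ satisfies $\pa_tu\ge\LL u$ for large $C$. As $t\downarrow0$, $u\to e^{\be V}$ locally uniformly in $\UU$. The claim follows from {\bf(P1)} and $k_t\le C(t)h$.
\end{proof}

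\begin{lem}\label{l2}
There is $C_1$ such that $\Phi\le C_1e^V\eta$.
\end{lem}
\begin{proof}
Take $k$ as above with $k(s)=s+s^{3/2}$ near $0$, and let $\Psi=\mathbf ke^{-\be V}$. The function $a_ik''/k$ is bounded below and tends to $+\infty$ as $s\downarrow0$. By \eqref{down}, $\LL\Psi>0$ outside a compact set $K\subset\UU$. Choose $c>0$ with $c\Psi\le\eta$ on $K$.

The extinction rate $\la_1$ is non-negative, so $\LL(c\Psi-\eta)>0$ outside $K$. Hence $c\Psi-\eta$ has no positive maximum. Since $\Psi\to0$ at $\Gamma$ and at infinity, $c\Psi\le\eta$ everywhere. Finally, $\Phi\le Ce^{2\be V}\Psi\le Ce^V\Psi$.
\end{proof}

\begin{lem}\label{l3}
For $t>0$, $P_t\Phi\le C(t)\eta$.
\end{lem}
\begin{proof}
By \eqref{up}, $(\LL+\la_1)\Phi\le(C_2-\frac\be4g(V))\Phi$ for some $C_2>0$. Put $\ka_n=\be g(n)/8$, and consider only integers $n$ so large that $\ka_n\ge C_2$. We treat $\{V\ge n\}$ and $\{V<n\}$ separately, using Lemma \ref{l2} on the second set, and obtain
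$$
(\LL+\la_1)\Phi\le-\ka_n\Phi+2\ka_nC_1e^n\eta\quad\text{in }\UU.
$$
Hence $e^{-\la_1t}[e^{-\ka_nt}\Phi+2C_1e^n(1-e^{-\ka_nt})\eta]$ is a supersolution, and by {\bf(P1)} it dominates $P_t\Phi$. Fix $z$ and let $m(s)=e^{\la_1s}P_s\Phi(z)/(C_1\eta(z))$. The semigroup property gives
\begin{equation}\label{rec}
m(s+s')\le e^{-\ka_ns'}m(s)+2e^n,\quad\forall s,s'\ge0 .
\end{equation}
In particular, $m(s)\le4e^{n+1}$ implies $m(s+2/\ka_n)\le4e^n$.

Since $\sum_n1/\ka_n<\infty$, there is $n_1$, depending on $t$ but not on $z$, with $\sum_{n\ge n_1}2/\ka_n\le t$. Start from any $n\ge n_1$ with $m(0)\le4e^{n+1}$ and descend one level at a time. We find $s\le t$ with $m(s)\le4e^{n_1}$. Then $m(t)\le6e^{n_1}$ by \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Write $P_t=P_{t-s}P_s$ with $s=\min\{t/2,1\}$, and apply Lemmas \ref{l1} and \ref{l3}.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{s43}
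Non-explosion and $\la_\infty=\infty$ were shown above, and uniqueness follows from Theorem \ref{A}. Let $\Delta(t)$ be the supremum in \eqref{two-sided}, and let $t\ge1$.

For $|f|\le1$, Theorem \ref{dom} gives
$$
|\wt P_t(f-\mu_1(f))|=|P_1\wt P_{t-1}(f-\mu_1(f))|\le2\|\wt P_{t-1}\|P_11\le C\|\wt P_{t-1}\|\eta .
$$
Also $P_t1\ge e^{-\la_1t}\eta/\|\eta\|_\infty$. The factor $\mu(\eta)$ therefore cancels in \eqref{ratio}, and
$$
\Delta(t)\le Ce^{\la_1t}\|\wt P_{t-1}\|.
$$
Conversely, $\tilde f=f-\Pi f$ satisfies $\mu_1(\tilde f)=0$ and $|\tilde f|\le C$. So
$$
|\wt P_tf(z)|=|\de_z^{(t)}(\tilde f)|\,P_t1(z)\le C\Delta(t)e^{-\la_1t},
$$
that is, $\Delta(t)\ge ce^{\la_1t}\|\wt P_t\|$. The estimates on $\Delta(t)$ now follow from Proposition \ref{principal}. The last assertion of the theorem is given by Remark \ref{rem-H} and Proposition \ref{finite}. \qed

\section{\bf Applications}\label{s5}

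We first prove a general criterion for coming down from infinity, in Subsection \ref{s51}. Theorem \ref{C} is proved in Subsection \ref{s52}, and the two counterexamples are in Subsection \ref{s53}.

\subsection{Systems without dissipativity}\label{s51}
Consider
\begin{equation}\label{kol}
\md Z^i_t=Z^i_tf_i(Z_t)\md t+\sqrt{\ga_iZ^i_t}\,\md W^i_t,\qquad f_i\in C^1(\ol\UU),\quad\ga_i>0 .
\end{equation}

\begin{thm}\label{thm-kol}
Suppose there are $m>0$ and $w\in\R^d$ such that, for large $|z|$,
$$
\max_i|f_i(z)|\le C|z|^m\quad\text{and}\quad\sum_iw_if_i(z)\le-|z|^m .
$$
Then $\la_\infty=\infty$ for the weight $1$. Consequently, \eqref{kol} has a unique QSD, and it attracts every initial distribution in total variation at every rate $r<r_*$.
\end{thm}

No sign is imposed on the $w_i$. Assumption {\bf(A)} of \cite[Section 6]{HQSY} with $m>0$ implies our hypothesis with all $w_i$ equal and positive.

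\begin{proof}
We construct a bounded $W$ with $\LL W\to-\infty$ at infinity. Lemma \ref{tests} and Theorem \ref{A} then give the result. All estimates below are for large $|z|$.

\step1 Put $N=|z|^m$, $\ell=\ln N$ and $y_i=Nz_i$. Then $\LL\ell=O(N)$, $\langle\ell\rangle=O(1/|z|)$, and
$$
\LL\ln y_i=f_i-\frac{\ga_i}{2z_i}+\LL\ell,\qquad\langle\ln y_i\rangle=\frac{\ga_i}{z_i}+\frac{2m\ga_i}{|z|}+\langle\ell\rangle .
$$
It follows that $\LL y_i=Ny_i\be_i$ and $\langle y_i\rangle=Ny_i\sigma_i$, where the functions $\be_i,\sigma_i$ satisfy
$$
N\be_i=f_i+\LL\ell+O(1/|z|),\qquad|\be_i|\le C,\qquad\ga_i\le\sigma_i\le C.
$$
Thus, for any $F\in C^2((0,\infty))$,
\begin{equation}\label{chain}
\LL F(y_i)=Ny_i\big(\be_iF'(y_i)+\tfrac12\sigma_iF''(y_i)\big).
\end{equation}

\step2 Taking $F(y)=\ln(1+y)$, we get
$$
\LL\big(\ln(1+y_i)-\ell\big)=f_i+O(1/|z|)+O\Big(\frac N{1+y_i}\Big).
$$
Next let $\psi(y)=\int_0^ys^{-1/2}e^{-\ka s}\md s$, with $\ka>0$ so large that $\ka\ga_i\ge2\sup|\be_i|$ for all $i$. This function is bounded, and $\psi''=-(\ka+\frac1{2y})\psi'$. By \eqref{chain},
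$$
\LL\psi(y_i)\le-\tfrac14\ga_iN\psi'(y_i).
$$
For $B>0$, define
$$
H=\sum_i\Big[w_i\big(\ln(1+y_i)-\ell\big)+B\psi(y_i)\Big].
$$
With $C_3>0$ independent of $B$, we have
$$
\LL H\le-N+O(1/|z|)+N\sum_i\Big[\frac{C_3}{1+y_i}-\frac{B\ga_i}4\psi'(y_i)\Big].
$$
The $i$-th bracket is at most $1/(4d)$ when $y_i\ge4dC_3$. Since $\psi'$ is positive and decreasing, we can fix $B$ so that it is negative when $y_i\le4dC_3$. Then $\LL H\le-N/2$.

\step3 Both $y\psi'(y)^2$ and $y/(1+y)^2$ are bounded, so $\langle H\rangle\le CN$. Since $y_i\le|z|^{m+1}$, we also have $|H|\le C\ln|z|$. Choose $\ep>0$ with $\ep\langle H\rangle\le N/2$, and set $W=\arctan(\ep H)$. Then
$$
\LL W\le\frac\ep{1+\ep^2H^2}\Big(\LL H+\frac\ep2\langle H\rangle\Big)\le-\frac{c|z|^m}{(\ln|z|)^2}\to-\infty .\qedhere
$$
\end{proof}

\subsection{Lotka--Volterra systems}\label{s52}
Let $F(z)=(-z_i(Az)_i)_i$ be the quadratic part of the drift in \eqref{LV}, and let $\Sigma=\{x\in\ol\UU:|x|=1\}$. For a nonempty set $S$ of indices, let $A_S$ be the corresponding principal submatrix and $\Sigma_S=\{x\in\Sigma:x_i=0\text{ for }i\notin S\}$. Strict semimonotonicity passes to principal submatrices. It is also preserved by transposition \cite[Section 3.9]{CPS}.

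The next lemma uses an averaging argument familiar from permanence theory \cite{HS,Schr}.

\begin{lem}\label{hom}
Let $\Sigma_0$ be a union of faces $\Sigma_S$ for which $A_S$ is strictly semimonotone. There is a smooth positive function $v$ on $\ol\UU\setminus\{0\}$, homogeneous of degree one, with $F\cdot\nabla v<0$ on $\Sigma_0$.
\end{lem}
\begin{proof}
Put $\rho(x)=-x\cdot Ax$. Let $\theta_t$ be the flow on $\Sigma$ of the vector field $X_i(x)=x_i(-(Ax)_i-\rho(x))$. Along $\dot z=F(z)$, the point $x=z/|z|$ satisfies $\dot x=|z|X(x)$, and $\frac{\md}{\md t}\ln|z|=|z|\rho(x)$.

An ergodic invariant probability measure $\pi$ on $\Sigma_0$ is carried by the relative interior of one face $\Sigma_S\subset\Sigma_0$. For $i\in S$, Birkhoff's theorem and Poincar\'e recurrence, applied to $\ln x_i$, give $\int(-(Ax)_i-\rho)\md\pi=0$. So $\bar x=\int x\,\md\pi$ has support $S$, and $(A\bar x)_i=-\int\rho\,\md\pi$ for every $i\in S$. Strict semimonotonicity gives $\int\rho\,\md\pi<0$. By ergodic decomposition, this holds for all invariant probability measures on $\Sigma_0$.

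Hence there is $T>0$ with $\int_0^T\rho(\theta_tx)\md t<0$ for all $x\in\Sigma_0$. Otherwise a weak limit of occupation measures would be an invariant measure with $\int\rho\,\md\pi\ge0$. Set
$$
u(x)=\int_0^T(1-t/T)\rho(\theta_tx)\md t,\qquad v(z)=|z|e^{u(z/|z|)} .
$$
Integration by parts gives $F\cdot\nabla\ln v=\rho+X\cdot\nabla u=T^{-1}\int_0^T\rho(\theta_tx)\md t$ on $\Sigma$.
\end{proof}

\begin{lem}\label{minimal}
Suppose $A$ is not strictly semimonotone, but all its proper principal submatrices are. If \eqref{LV} does not explode, then $\la_1=\la_\infty=0$ for the weight $1$.
\end{lem}
\begin{proof}
The transpose has the same two properties. So there is $w\in\UU$ with $|w|=1$ and $A^{\top}w\le0$. The function $p(z)=\prod_iz_i^{w_i}$ satisfies $F\cdot\nabla p\ge0$.

Apply Lemma \ref{hom} with $\Sigma_0$ the union of the proper faces, and set $D=v/p$. The set $\{x\in\Sigma:F\cdot\nabla v\ge0\}$ is a compact subset of $\UU$, so $D$ is bounded on it by some $D_0>0$. By homogeneity, $F\cdot\nabla D\le0$ on $\{D>D_0\}$. Choose $n\ge3$ with $n\min_iw_i\ge1$, and define
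$$
\Phi=\frac{1+((D-D_0)^+)^n}p .
$$
Then $\Phi$ is homogeneous of degree $-1$, and $F\cdot\nabla\Phi\le0$. The functions $z_i\pa_i\ln D$ and $(z_i\pa_i)^2\ln D$ are bounded, so $|z_i\pa_i\Phi|+|z_i^2\pa_i^2\Phi|\le C\Phi$. Hence $\LL\Phi\le C\Phi$ on $\{\min_iz_i\ge1\}$. Moreover, $p\le|z|$ and $D\ge c(|z|/\min_iz_i)^{\min_iw_i}$, which gives $\Phi\ge c/\min_iz_i$.

Let $R\ge1$, and let $\sigma$ be the first time that $\min_iZ^i_t\le R$. For $z=(s,\dots,s)$ with $s>R$, It\^o's formula yields
$$
\P^z[\sigma\le t,\ \sigma<\zeta]\le CRe^{Ct}\Phi(z)\to0\quad\text{as }s\to\infty.
$$
Without explosion, $t<T_R\wedge\zeta$ outside this event. Therefore $\|P^R_t\|=\|P_t\|=1$ for all $t$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) By Gordan's theorem of the alternative, the hypothesis is equivalent to the existence of $w\in\R^d$ such that all entries of $A^\top w$ are positive. We scale $w$ so that these entries are at least $2$. Then $\sum_iw_i(r_i-(Az)_i)\le-|z|$ for large $|z|$, and Theorem \ref{thm-kol} applies with $m=1$.

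(2) Assume (i). It is inherited by subcommunities, so it suffices to prove (ii) for the full system. Take $v$ from Lemma \ref{hom} with $\Sigma_0=\Sigma$, and let $V\in C^2(\ol\UU)$ be positive and equal to $v^2$ for large $|z|$. By homogeneity, $V$ is comparable to $|z|^2$ and $G_0$ to $|z|^3$ at infinity. The sum in {\bf(H3)}(3) is $O(|z|)$, and the expression in {\bf(H3)}(4) is $O(|z|^3)$. Thus {\bf(H1)}--{\bf(H4)} hold with $\wt V(s)=cs^2$ and $\ga=1/2$, and Theorem \ref{B} gives (ii).

Clearly (ii) implies (iii). If (i) fails, choose a minimal $S$ for which $A_S$ is not strictly semimonotone. By Lemma \ref{minimal} and Theorem \ref{A}, the subcommunity $S$ violates (iii).
\end{proof}

\begin{rem}\label{rem-null}
Let $c_{ii}=d-1$ and $c_{ij}=-1$ for $i\ne j$. This matrix is positive semidefinite with null vector $(1,\dots,1)$, and its proper principal submatrices are positive definite. Since $\LL|z|\le C|z|$, there is no explosion. By Lemma \ref{minimal}, the conclusion of Theorem \ref{C}(1) fails for every choice of $r_i$ and $\ga_i$.
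\end{rem}

\subsection{Two examples}\label{s53}
Each example has an explicit bounded eigenfunction $\eta_0$ that vanishes on $\Gamma$. When there is no explosion, $\LL\eta_0=-\la\eta_0$ implies $P_t\eta_0=e^{-\la t}\eta_0$ by It\^o's formula.

\begin{ex}[Coming down from infinity without uniform convergence]\label{ex1}
Consider the predator-prey system \eqref{kol} with
$$
d=2,\qquad\ga_1=\ga_2=1,\qquad f_1=-\tfrac12+z_2,\qquad f_2=\tfrac32-z_1 .
$$
It does not explode, since $\LL|z|\le\frac32|z|$, and Theorem \ref{C}(1) applies to it. Let $\eta_0=z_1z_2e^{-|z|}\le1$. For $\theta\in[0,1]$, direct computation gives
$$
\frac{\LL(\eta_0e^{-\theta|z|})}{\eta_0e^{-\theta|z|}}=-1-\theta\big(2-\tfrac32z_1+\tfrac12z_2\big)+\tfrac12\theta^2|z|\le-1+2\theta|z| .
$$
Taking $\theta=0$ shows that $P_t1\ge P_t\eta_0=e^{-t}\eta_0$. Taking $\theta=e^{-2t}$ and using {\bf(P1)}, we find that $f=\eta_0e^{-|z|}$ satisfies $P_tf\le e^{-t}\eta_0\exp(-e^{-2t}|z|)$. Hence $\de_z^{(t)}(f)\to0$ as $|z|\to\infty$, for each fixed $t$. As $f$ is positive and continuous, $\de_z^{(t)}$ leaves every compact subset of $\UU$. Thus $\sup_z\|\de_z^{(t)}-\mu_1\|_{TV}=2$ for all $t$.
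\end{ex}

\begin{ex}[Uniqueness without coming down from infinity]\label{ex2}
Consider \eqref{kol} with $d=2$, $\ga_1=\ga_2=2$ and
$$
f_1=\frac{1-z_1}{1+z_1},\qquad f_2=\frac2{1+z_2}-(1+z_2)\Big(2-\frac1{1+z_1}\Big).
$$
For $V=1+z_1+z_2^2$, the function $G_0$ is comparable to $z_1+z_2^3$ at infinity, and the sum in {\bf(H3)}(3) is $O(1+z_2)$. So {\bf(H1)}--{\bf(H3)} hold, with $\wt V(s)=s$. All of {\bf(A3)} holds with $g(v)=c(1+v)$, except for the integral condition. Let $\eta_0=\prod_iz_i/(1+z_i)$. For $\theta\in[0,1]$,
\begin{equation}\label{ex2eq}
\frac{\LL(\eta_0e^{-\theta z_1})}{\eta_0e^{-\theta z_1}}=-2-\theta(2-z_1)+\theta^2z_1\le-2+2\theta z_1 .
\end{equation}
In particular $P_t\eta_0=e^{-2t}\eta_0$, so every QSD has extinction rate $2$.

Let $\mu_1$ and $\eta$ be given by Proposition \ref{principal} for the weight $e^{\be V}$. Then $\eta$ is a multiple of $\eta_0$. If $\nu$ is any QSD and $f\ge0$ is bounded, Fatou's lemma gives
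$$
\nu(f)=\lim_{t\to\infty}\nu(e^{2t}P_tf)\ge\nu(\eta)\mu_1(f).
$$
The non-negative measure $\nu-\nu(\eta)\mu_1$ integrates $\eta$ to zero, so it vanishes. Hence $\mu_1$ is the unique QSD.

Suppose that $\la_1<\la_\infty$ for the weight $1$, and let $f=\eta_0e^{-z_1}$. By Proposition \ref{principal}, $e^{2t}P_tf\to\mu_1(f)\eta$ uniformly in $\UU$. But \eqref{ex2eq} and {\bf(P1)} give $e^{2t}P_tf\le\exp(-e^{-2t}z_1)$, whereas $\eta(z_1,1)$ has a positive limit as $z_1\to\infty$. This is a contradiction. So $\la_\infty=\la_1<\infty$, and by Theorem \ref{A} the convergence is not exponential for some initial distribution. In particular, the integral condition cannot be dropped from {\bf(A3)}.
\end{ex}

\appendix
\section{\bf Existence of a second eigenvalue}\label{app}

\begin{prop}\label{finite}
Assume {\bf(H1)}--{\bf(H4)} and take $\vp\equiv1$. Then $r_*<\infty$.
\end{prop}
\begin{proof}
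We show that $P_t$ is of trace class on a suitable $L^2$ space, and that its trace blows up as $t\downarrow0$. Write $\phi=e^{\be V}$, with $\be$ as in Subsection \ref{s42}.

\step1 We claim that for each $\ep>0$,
\begin{equation}\label{growth}
1+|z|\le C_\ep e^{\ep V(z)} .
\end{equation}
By {\bf(H1)}, $a_i''$ is bounded above, so $a_i(s)\le C(1+s^2)$. By {\bf(H3)}(4), $|b|/(1+|z|)\le C\sqrt{G_0}$ for large $|z|$. Choose $R$ such that $G_0\ge1$ and $|b|/(1+|z|)\le\ep G_0$ on $\{|z|\ge R\}$. An orbit of $\dot z=b(z)$ that starts in this set stays in $\UU$ and reaches $\{|z|=R\}$, because $V>0$ decreases at speed $G_0$. Until then, $\ep V-\ln(1+|z|)$ does not increase. This proves \eqref{growth}.

\step2 Let $\E_0^z$ refer to \eqref{sde} with $b=0$. Its coordinates are independent diffusions in natural scale, killed at $0$. Each has a symmetric density $k_t(s,y)$ with respect to its speed measure $2\,\md y/a_i(y)$. Moreover, $k_t(y,y)$ is non-increasing in $t$, and $\int_0^\infty k_t(y,y)\md t=y$ \cite[Chapter 4]{IM}. Thus $k_t(y,y)\le y/t$, and the Cauchy--Schwarz inequality gives
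\begin{equation}\label{free}
k_t(s,y)\le\sqrt{sy}/t .
\end{equation}

By Girsanov's theorem, $P_tf(z)=\E_0^z[f(Z_t)M_t;t<\zeta]$, where $M$ is the stochastic exponential of $\sum_i\int b_ia_i^{-1/2}\md W^i$. Let $q\ge2$ be an integer and $q'=q/(q-1)$. Under $\E_0^z$, the drift of $M_t^{q'}\phi(Z_t)$ equals $M_t^{q'}\phi(Z_t)$ times
$$
\frac{\LL\phi}\phi+(q'-1)\Big(-\be G_0+\frac{q'}2\sum_i\frac{b_i^2}{a_i}\Big).
$$
By \eqref{expV} and {\bf(H3)}(4), we can fix $q$ so large that this is bounded above. Then $\E_0^z[M_t^{q'}\phi(Z_t);t<\zeta]\le e^{Ct}\phi(z)$. H\"older's inequality, \eqref{free} and \eqref{growth} now give
$$
|P_tf(z)|\le C(t)\phi(z)\|f\|_{L^q(\varrho)},\qquad\varrho(\md y)=\phi(y)^{1-q}\prod_i\frac{\sqrt{y_i}}{a_i(y_i)}\,\md y .
$$
The measure $\varrho$ is finite, by {\bf(A1)}, \eqref{growth} and {\bf(H3)}(2). Since $P_t\phi$ is bounded by Theorem \ref{dom}, the operator $P_{2t}$ maps $L^q(\varrho)$ boundedly into $L^\infty$ for every $t>0$.

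\step3 Fix $t>0$ and let $\varrho_t=\sum_{j\ge0}2^{-j}\varrho P_{jt}$. This measure is finite and equivalent to Lebesgue measure, and it satisfies $\varrho_t\ge\varrho$ and $\varrho_tP_t\le2\varrho_t$. So $P_t$ is bounded on $L^1(\varrho_t)$ and from $L^q(\varrho_t)$ to $L^\infty$. By the Riesz--Thorin theorem, for $2\le p\le q$ it maps $L^p(\varrho_t)$ boundedly to some $L^{\tilde p}(\varrho_t)$ with $1/\tilde p\le1/p-1/(2q)$. Hence $P_{nt}$, with $n=q+1$, is bounded from $L^2(\varrho_t)$ to $L^\infty$, and is therefore Hilbert--Schmidt on $L^2(\varrho_t)$. Its square $P_{2nt}$ is of trace class, with trace
$$
\iint p_{nt}(z,y)p_{nt}(y,z)\,\md y\,\md z=\int_\UU p_{2nt}(z,z)\,\md z .
$$
By Lidskii's theorem, this trace is the sum of the eigenvalues counted with algebraic multiplicity \cite[Chapter 3]{Si}. Generalized eigenfunctions for nonzero eigenvalues lie in the range of $P_{2nt}$. They therefore have bounded versions, which are generalized eigenfunctions on $B_1$.

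If $r_*=\infty$, then $\wt P_{2nt}$ has spectral radius $0$ by \eqref{gap}. The only nonzero eigenvalue of $P_{2nt}$ is then the simple eigenvalue $e^{-2n\la_1t}\le1$. So $\int_\UU p_{2nt}(z,z)\md z\le1$ for all $t>0$. As $n$ does not depend on $t$, this contradicts {\bf(P2)} when $t\downarrow0$.
\end{proof}

\end{document}
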